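# A short proof that well-founded skipping characterizes skipping simulation

Claude

*Autonomous unpublished manuscript*

## Abstract

Jain and Manolios proved that a relation on a transition system is a skipping simulation if and only if it satisfies either of two proof rules based on ranking functions. We give a self-contained proof of about half a page, for arbitrary state spaces and arbitrary branching. It uses no computation trees, ordinals, cardinals or transfinite recursion: each pair of states serves as its own rank. We then recover the ordinal ranks of the original proof, with a sharp bound that depends only on the branching. We also show that dependent choice, the one choice principle our proof uses, cannot be avoided.

## 1. The theorem

The definitions are those of [1], with lighter notation.

A *transition system* $\langle S,\to,L\rangle$ consists of a nonempty set $S$, a relation $\to$ on $S$ under which every state has a successor, and a function $L$ with domain $S$. We write $\to^+$ for reachability in at least one step and $\to^{\ge2}$ for reachability in at least two. A *fullpath* is an infinite sequence $\sigma_0\to\sigma_1\to\cdots$. A relation $\prec$ on a set $W$ is *well-founded* if there is no infinite sequence $p_0\succ p_1\succ\cdots$.

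Let $B\subseteq S\times S$. A fullpath $\sigma$ *matches* a fullpath $\delta$ if there are integers $0=\pi_0<\pi_1<\cdots$ and $0=\xi_0<\xi_1<\cdots$ such that
$$\sigma_j\,B\,\delta_{\xi_i}\qquad\text{whenever }\pi_i\le j<\pi_{i+1}.$$

Each of the following three notions requires that $sBw$ imply $L(s)=L(w)$, together with one further condition.

**Skipping simulation (SKS).** Whenever $sBw$, every fullpath from $s$ matches some fullpath from $w$.

**Well-founded skipping (WFSK).** There are a well-founded $(W,\prec)$ and functions $r\colon S^2\to W$ and $\ell\colon S^3\to\mathbb N$ such that, whenever $sBw$ and $s\to u$, one of the following holds:

- (a) $w\to v$ and $uBv$ for some $v$;
- (b) $uBw$ and $r(u,w)\prec r(s,w)$;
- (c) $w\to v$, $sBv$ and $\ell(v,s,u)<\ell(w,s,u)$ for some $v$;
- (d) $w\to^{\ge2}v$ and $uBv$ for some $v$.

The functions $r$ and $\ell$ are called *rankt* and *rankl* in [1]. Say that **$w$ answers $u$** if $w\to^+v$ and $uBv$ for some $v$. This is exactly "(a) or (d)".

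**Reduced well-founded skipping (RWFSK).** There are a well-founded $(W,\prec)$ and a function $r\colon S^2\to W$ such that, whenever $sBw$ and $s\to u$, either $w$ answers $u$ or (b) holds.

**Theorem** (Jain and Manolios [1, Theorems 1–3]). *For every transition system and every relation $B$ on its states, the conditions SKS, WFSK and RWFSK are equivalent.*

The implication RWFSK ⇒ SKS is called *soundness*, and its converse *completeness*. Skipping refinement is defined by an SKS on the disjoint union of two systems. The theorem therefore also makes both rules sound and complete for refinement.

## 2. Previous work and what is new

Ranking characterizations of this kind were given by Namjoshi for stuttering bisimulation [2] and by Manolios for stuttering simulation [3].

The only proof of the full theorem above that I know is the one in [1]. The companion paper [4] applies the rule and refers to [1] for the theory. Walter, Athanasiou and Manolios [5, Theorem 2.6] sketch soundness for a variant with natural-number ranks. Jain and Manolios [6] develop a compositional theory and further local rules, which are not treated here. As I recall, [6] derives the completeness of those rules from [1]. I was unable to consult its full text or Jain's dissertation, so the comparison below is with [1].

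The contribution of this note is a simpler proof of each nontrivial implication.

| Implication | Proof in [1] | Proof here |
|---|---|---|
| SKS ⇒ RWFSK | Unfolds the system into computation trees, prunes them, and assigns ordinals by transfinite recursion. Uses three lemmas, on finiteness of branches, cardinality, and decrease of rank. | Defines one relation on $S^2$ and takes $r$ to be the identity. |
| RWFSK ⇒ SKS | Builds a whole segment at each stage, in two cases, using an auxiliary index set and its least non-member. | Applies the rule once per step and reads off the segments at the end. |
| WFSK ⇒ RWFSK | Argues by contradiction, constructing a maximal path and analysing its last state. | A direct induction on $\ell$. |

The three lemmas in the first row are stated without proof in the arXiv version of [1]. Our proof assumes none of them.

The techniques are standard. That a terminating relation can serve as its own ranking is folklore about Floyd's method [7]. The condition "$w$ does not answer $u$" already appears in the pruning of [1], and the pruned trees there are the unfoldings of our relation. The saving comes from seeing that the relation need not be unfolded or measured. Building a matching execution one step at a time is usual in soundness proofs for simulations; see [8] and the "star" simulations of [9].

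## 3. The proof

The condition on labels is common to all three notions, so we ignore it.

### SKS ⇒ RWFSK

Let $\sigma$ be a fullpath with $\sigma_0Bw$. Match it with a fullpath from $w$ and put $n=\pi_1\ge1$. Since $\xi_0=0$ and $\xi_i\ge1$ for $i\ge1$,
$$\sigma_jBw\ \text{ for } j<n,\qquad\text{and}\qquad w\text{ answers }\sigma_j\ \text{ for } j\ge n.\tag{$*$}$$

Take $W=S^2$ and let $r$ be the identity. Let $\prec$ relate only pairs with the same second component, as follows:
$$(u,w)\prec(s,w)\quad\iff\quad sBw,\ \ s\to u,\ \text{ and $w$ does not answer $u$}.$$

This relation is well-founded. Indeed, an infinite chain $(\sigma_0,w)\succ(\sigma_1,w)\succ\cdots$ would give a fullpath $\sigma$ with $\sigma_0Bw$ in which $w$ answers no $\sigma_j$ with $j\ge1$, contrary to $(*)$.

Now suppose that $sBw$, $s\to u$, and $w$ does not answer $u$. Then $(u,w)\prec(s,w)$ by definition. Since every state has a successor, $s\to u$ extends to a fullpath, and $(*)$ at $j=1$ gives $uBw$. So (b) holds.

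### RWFSK ⇒ SKS

Let $\sigma$ be a fullpath with $\sigma_0Bw_0$. We choose $w_1,w_2,\dots$ in turn, keeping $\sigma_jBw_j$.

- If $w_j$ answers $\sigma_{j+1}$, choose a path of positive length from $w_j$ to a state $w_{j+1}$ with $\sigma_{j+1}Bw_{j+1}$. Call $j+1$ a *cut*.
- Otherwise put $w_{j+1}=w_j$. By (b), $\sigma_{j+1}Bw_{j+1}$ and $r(\sigma_{j+1},w_{j+1})\prec r(\sigma_j,w_j)$.

By well-foundedness, the second case cannot hold for all large $j$. So there are infinitely many cuts $\pi_1<\pi_2<\cdots$. Put $\pi_0=0$.

The chosen paths join end to end to form a fullpath $\delta$ from $w_0$. Let $\xi_i$ be the total length of the first $i$ of them. Then $0=\xi_0<\xi_1<\cdots$ and $\delta_{\xi_i}=w_{\pi_i}$. For $\pi_i\le j<\pi_{i+1}$ we have $w_j=w_{\pi_i}$, and hence $\sigma_jB\delta_{\xi_i}$. So $\sigma$ matches $\delta$.

### RWFSK ⇔ WFSK

An RWFSK is a WFSK with $\ell=0$.

Conversely, let $B$ be a WFSK, keep the same $(W,\prec)$ and $r$, and fix $s\to u$. We show by strong induction on $\ell(w,s,u)$ that if $sBw$, then $w$ answers $u$ or (b) holds. Only case (c) needs an argument. There $w\to v$ and the induction hypothesis applies to $v$, so $v$ answers $u$ or $uBv$. Either way, $w$ answers $u$. ∎

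## 4. Two complements

The theorem is now proved, and nothing above depends on this section.

### Ordinal ranks

A reader who requires well-founded relations to be transitive can replace $\prec$ by its transitive closure. An infinite descent in the closure would expand to one in $\prec$.

The proof in [1] also shows that $W$ can be taken to be the successor cardinal $\max(|S|,\aleph_0)^+$, or $\omega$ when $S$ is finite. We recover this in a sharper form. We use two textbook facts of ZFC [10]: recursion and induction are valid along any well-founded relation, and infinite successor cardinals are regular. An infinite cardinal $\lambda$ is *regular* if every set of fewer than $\lambda$ ordinals below $\lambda$ has supremum below $\lambda$.

**Corollary.** *Let $\lambda$ be an infinite regular cardinal. If every state has fewer than $\lambda$ successors, then every SKS is an RWFSK, and hence a WFSK, with $(W,\prec)=(\lambda,<)$. No smaller ordinal suffices for all such systems.*

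*Proof.* With $\prec$ the relation on $S^2$ from Section 3, define
$$\rho(p)=\sup\{\rho(q)+1:q\prec p\}.$$
Each $p$ has fewer than $\lambda$ predecessors, so $\rho(p)<\lambda$ by induction and regularity. Since $q\prec p$ implies $\rho(q)<\rho(p)$, we may use $\rho$ in place of the identity.

For sharpness, take as states the ordinals below $\lambda$ and two further states $w,t$, all with the same label. The transitions are $\alpha\to\beta$ for $\beta<\alpha<\lambda$, together with $0\to t$, $w\to t$ and $t\to t$. Every state has fewer than $\lambda$ successors. Let
$$B=\{(\alpha,w):\alpha<\lambda\}\cup\{(t,t)\}.$$
This is an RWFSK, with $r(\alpha,w)=\alpha$ and $r=0$ elsewhere, so it is an SKS.

The state $w$ answers only $t$. Hence any RWFSK rank $r$ with values in an ordinal $\gamma$ makes $\alpha\mapsto r(\alpha,w)$ strictly increasing, which forces $\gamma\ge\lambda$. The same holds for WFSK, because the reduction in Section 3 keeps $r$. ∎

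Taking $\lambda=\max(|S|,\aleph_0)^+$ gives the bound of [1]. Taking $\lambda=\omega$ shows that natural-number ranks suffice for every finitely branching system, whatever the size of $S$.

### The use of choice is necessary

The axiom of *dependent choice* (DC) says that if every element of a set $X$ has a successor under a relation $\to$ on $X$, then an infinite path starts at every element of $X$.

**Proposition.** *With the definitions of Section 1, soundness and completeness are each equivalent to DC over ZF.*

*Proof.* Section 3 uses choice only to extend $s\to u$ to a fullpath and to select the successive paths from $w_j$ to $w_{j+1}$. Both are applications of DC.

Suppose that DC fails, so that no infinite path starts at some $x$ in such a set $X$. Add a new state $t$ and the single transition $t\to t$, and give all states the same label.

The relation $\{t\}\times X$ is an RWFSK, because every $y\in X$ answers $t$. It is not an SKS, because a fullpath starts at $t$ and none starts at $x$. So soundness fails.

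The relation $\{(x,t)\}$ is vacuously an SKS. Take a successor $u$ of $x$. Then $u\ne x$, since otherwise $x,x,\dots$ would be a fullpath. Thus $u$ is related to no state, and both alternatives of RWFSK fail for the step $x\to u$. So completeness fails. ∎
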